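\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\dr}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\app}{\mathrm{app}}
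\newcommand{\err}{\mathrm{err}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tY}{\widetilde{Y}}

\title{Long-time wave turbulence for semilinear Klein-Gordon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of Klein-Gordon equations with quadratic interactions of strength $\e$, on a torus of size $L$ and with homogeneous random data. For a class of two-component systems, de Suzzoni, Stingo and Touati proved that the correlations follow a nonlinear effective dynamics up to a small multiple of $\e^{-2}$, when $\e=L^{-1/\beta}$ and $\beta>2$. We justify this dynamics on its whole lifespan, in every dimension and for every $\e$ smaller than a fixed negative power of $\ln L$. When the effective solution is global and bounded, we reach times of order $\e^{-2}\ln L$ for all $\beta>0$. The result allows any number of components, general couplings and non-Gaussian data, and it describes the Fourier modes themselves, with an explicit rate. The proof uses no diagrams. It is a bootstrap on the differential of the nonlinear flow, closed by Gaussian functional inequalities.
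\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

This article is about the time interval on which trivial resonances govern the statistics of a weakly nonlinear wave system. We first recall what is known, and then describe our contribution.

\subsubsection{Wave turbulence}

The aim of wave turbulence is to find closed equations for the statistics of many weakly interacting waves. For the cubic Schr\"odinger equation, after the works \cite{LS11,BGHS21,CG25}, Deng and Hani derived the wave kinetic equation up to a small multiple of the kinetic time \cite{DH23a}. The smallness comes from the radius of convergence of an expansion in Feynman diagrams. In \cite{DH23b} they removed it and covered the whole lifespan of the kinetic equation, by means of a new and more elaborate expansion. For a quadratic Schr\"odinger equation, Brun \cite{Bru26} recently obtained the first kinetic correction on shorter timescales.

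\subsubsection{Trivial resonances}

For the cubic Schr\"odinger equation, trivial resonances only rotate the phase of the solution. De Suzzoni, Stingo and Touati \cite{dSST25} showed that in a system they can drive a nonlinear evolution of the correlations, long before the kinetic time. Their model is
\begin{equation}\label{toy}
(\dr_t^2-\Delta+m)u=\e Q^0(v,v),\qquad (\dr_t^2-\Delta+m)v=\e Q^1(u,u),
\end{equation}
with Gaussian data and bounded Lipschitz symbols such that $Q^j(\xi,-\xi)=0$. Theorem 1.1 of \cite{dSST25} justifies the effective dynamics on $[0,\de_0\e^{-2}]$ for a small $\de_0$, under the scaling $\e=L^{-1/\beta}$ with $\beta>2$. Its proof uses $d\geq3$. Zahedi \cite{Zah26} proved an analogue for quintic Schr\"odinger systems in dimension $d\geq2$. Both proofs are diagrammatic, stop at a small multiple of the nonlinear time, and require the box to be much larger than this time.

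\subsubsection{Presentation of the result}

Theorem \ref{main} below improves Theorem 1.1 of \cite{dSST25} in the following ways, with no additional regularity assumption.
\begin{itemize}
\item \emph{Time.} It holds on $[0,T\e^{-2}]$ for every $T$ smaller than the lifespan $T^*$ of the effective dynamics. If this dynamics is global and bounded, $T$ may grow logarithmically.
\item \emph{Scaling and dimension.} It holds for all $d\geq1$ and all $\e\leq(\ln L)^{-c}$, with $c=c(d)$. In particular every $\beta>0$ is allowed.
\item \emph{Systems and data.} The number of components and the coupling are arbitrary, the condition $Q(\xi,-\xi)=0$ is removed, and the data need not be Gaussian.
\item \emph{Conclusion.} Each non-zero Fourier mode is close in mean square to an explicit linear function of its initial value. For fixed $T$ the error is $\e+L^{-1/2}$, up to a power of $\ln L$.
\end{itemize}
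To our knowledge, this is the first long-time derivation of an effective dynamics of this type. We also show that $T^*$ can be finite, and that some logarithmic condition on $\e$ is necessary. We make no claim about the kinetic timescale $\e^{-4}$.

\begin{remark}
The normal form, which goes back to Shatah \cite{Sha85}, and the effective equations are taken from \cite{dSST25} and written in matrix form. For \eqref{toy} without the condition on the zero mode, these equations are derived there formally. Cutting off small sums of two frequencies is an idea of \cite{LS11,dSST25}. The tensor norms of Section \ref{sec random op} are those of Deng, Nahmod and Yue \cite{DNY22}; see Kaneshiro \cite{Kan25} for their link with the noncommutative Khintchine inequality. Black, Drogin and Hern\'andez \cite{BDH25} applied that inequality to a time-integrated random potential, for a linear Schr\"odinger equation. The new point here is to apply such estimates to the nonlinear solution itself.
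\end{remark}

\subsection{The Klein-Gordon system}\label{sec KG}

\paragraph{The system.} Let $d,n\geq1$ and $m>0$. On $L\T^d=\R^d/(2\pi L\Z)^d$ we consider
\begin{equation}\label{KG}\tag{KG}
(\dr_t^2-\Delta+m)u=\e Q(u,u),\qquad u(t,x)\in\R^n.
\end{equation}
We write $u=(2\pi L)^{-d/2}\sum_k\hat u(k)e^{ik\cdot x}$, where $k\in\Z_L^d=L^{-1}\Z^d$, and we set $\an k=\sqrt{m+|k|^2}$. The $H^s$ norm of a function, or of its sequence of Fourier coefficients, is $\|\an k^s\hat u\|_{\ell^2}$.

\paragraph{The nonlinearities.} We set
\[
\widehat{Q(f,g)}(k)=(2\pi L)^{-\frac d2}\sum_{k_1+k_2=k}Q(k_1,k_2)[\hat f(k_1),\hat g(k_2)].
\]
Here $Q(\xi_1,\xi_2)$ is a bilinear map from $\C^n\times\C^n$ to $\C^n$, bounded and Lipschitz as a function on $\R^{2d}$. We assume that $Q(\xi_1,\xi_2)[a,b]=Q(\xi_2,\xi_1)[b,a]$, and that the coefficients of $Q(-\xi_1,-\xi_2)$ are the conjugates of those of $Q(\xi_1,\xi_2)$.

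\paragraph{The initial data.} Let $H=\sqrt{m-\Delta}$ and $U=Hu+i\dr_tu$. We prescribe $\widehat U(0,k)=\mu_k\in\C^n$. We fix $\kappa,R>0$ and a Lipschitz map $M$ from $\R^d$ to the non-negative Hermitian $n\times n$ matrices, supported in $\{|\xi|\leq R\}$. We assume that:
\begin{itemize}
\item[(D1)] the law of $(\mu_k)_k$ is invariant under the translations $(\mu_k)_k\mapsto(e^{ik\cdot y}\mu_k)_k$, $y\in\R^d$;
\item[(D2)] $\E\mu_k=0$, $\E(\mu_k\mu_k^*)=M(k)$ and $\E(\mu_k\mu_{-k}^{\top})=0$ for all $k$;
\item[(D3)] $(\mu_k)_k$ is a $\kappa$-Lipschitz function, with values in $\ell^2$, of a standard Gaussian vector $g$ in a Euclidean space of finite dimension (which may depend on $L$).
\end{itemize}
The \emph{Gaussian data} of \cite{dSST25} are $\mu_k=M(k)^{1/2}g_k$, where the entries of the $g_k$ are independent standard complex Gaussians. One may replace these entries by independent uniform phases, since a uniform phase is a Lipschitz function of a Gaussian variable.

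\paragraph{First order formulation.} The profile $X(t)=e^{itH}U(t)$ solves $\dr_tX=i\e e^{itH}Q(u,u)$. We pass to the slow time and double the unknown:
\[
x_t(k)=(x^+_t(k),x^-_t(k)):=\Big(\widehat X(\e^{-2}t,k),\ \overline{\widehat X(\e^{-2}t,-k)}\Big)\in\C^n\oplus\C^n.
\]
A \emph{symbol} of order $j\in\{2,3\}$ is a function $a(k_1,\dots,k_j)$ with values in the $j$-linear maps of $\C^n\oplus\C^n$. We always write $k=k_1+\dots+k_j$, and we define
\[
\Op(a)(f_1,\dots,f_j)(k)=L^{-\frac{(j-1)d}2}\sum_{k_1+\dots+k_j=k}a(k_1,\dots,k_j)[f_1(k_1),\dots,f_j(k_j)].
\]
The symbol is symmetric if it is invariant under simultaneous permutations of the frequencies and the arguments. Its blocks are indexed by the sign $\iota$ of the output and the signs $\iota_1,\dots,\iota_j$ of the arguments. We denote by $a_t$ the symbol obtained by multiplying each block by $e^{i\e^{-2}t\Omega}$, where
\[
\Omega=\iota\an k-\iota_1\an{k_1}-\dots-\iota_j\an{k_j}.
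\]
For $s>d/2$ and $L\geq1$ we have $L^{-d/2}\|f\|_{\ell^1}\lesssim\|f\|_{H^s}$, so Young's inequality gives
\begin{equation}\label{algebra}
\|\Op(a)(f_1,\dots,f_j)\|_{H^s}\lesssim\sup|a|\,\prod_i\|f_i\|_{H^s}.
\end{equation}
For $\chi:\R^d\to[0,1]$, let $\fn^\chi$ be the symbol with blocks $i\iota\chi(k)q(k_1,k_2)$, where
\[
q(k_1,k_2)=\frac{Q(k_1,k_2)}{4(2\pi)^{d/2}\an{k_1}\an{k_2}}.
\]
Then \eqref{KG} is the case $\chi=1$ of
\begin{equation}\label{eq chi}
\dot x_t=\e^{-1}\Op(\fn^\chi_t)(x_t,x_t).
\end{equation}
By \eqref{algebra}, this equation has a unique maximal solution in $H^s$, which continues as long as its norm stays bounded.

\paragraph{Normal form.} Set $D_\pm(\xi,\zeta)=m+2(\xi\cdot\zeta\mp\an\xi\an\zeta)$ and
\begin{equation}\label{def q}
q_\pm(k_1,k_2,k_3)[a,b,c]=\frac{Q(k_1+k_3,k_2)\big[Q(k_1,k_3)[a,c],b\big]}{4(2\pi)^d\an{k_1}\an{k_2}\an{k_3}D_\pm(k,k_2)}.
\end{equation}
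Let $\fb^\chi$ have blocks $\iota\chi(k)q(k_1,k_2)/\Omega$. Let $\fc^\chi$ be the symmetrization, that is the average over the six permutations, of the symbol with blocks $-i\iota\chi(k)\chi(k_1+k_3)q_{\iota\iota_2}(k_1,k_2,k_3)$.

\begin{lemma}\label{lem NF}
The functions $q_\pm$ are bounded and Lipschitz on $\R^{3d}$, and
\begin{equation}\label{decay}
|\fb^\chi|\lesssim\max(\an{k_1},\an{k_2})^{-1},\qquad|\fc^\chi|\lesssim(\an{k_1}\an{k_2}\an{k_3})^{-1}.
\end{equation}
Every $H^s$ solution of \eqref{eq chi} satisfies
\begin{equation}\label{NF}
\frac{\d}{\d t}\big(x_t-\e\Op(\fb^\chi_t)(x_t,x_t)\big)=\Op(\fc^\chi_t)(x_t,x_t,x_t).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\xi\cdot\zeta|+m\leq\an\xi\an\zeta$, we have $|D_\pm|\geq m$. The gradient of $D_\pm(k,k_2)$ is $O(\an{k_1}+\an{k_2}+\an{k_3})$. This gives the claims on $q_\pm$ and $\fc^\chi$. Now let $j=2$. If $\iota=\iota_2$, then $|\Omega|\geq\an{k_1}-|k_1|$. If $\iota=-\iota_2$, the triangle inequality in $\R^{d+1}$ gives $|\Omega|\geq\sqrt{4m+|k_1|^2}-\an{k_1}$. In both cases $|\Omega|\geq m/(2\an{k_1})$. The same holds with $k_2$, and the bound on $\fb^\chi$ follows.

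Since $\dr_t\fb_t^\chi=\e^{-2}\fn^\chi_t$, the left side of \eqref{NF} equals $-2\Op(\fb^\chi_t)(\Op(\fn^\chi_t)(x_t,x_t),x_t)$. Call $k_1,k_3$ the frequencies entering the inner operator and $\iota'$ its output sign. The total phase does not depend on $\iota'$, and
\[
\sum_{\iota'=\pm}\frac{\iota'}{\iota\an k-\iota_2\an{k_2}-\iota'\an{k_1+k_3}}=\frac{2\an{k_1+k_3}}{D_{\iota\iota_2}(k,k_2)}.
\]
This yields \eqref{NF}.
\end{proof}

\subsection{Statement of the main theorem}

Let $(e_a)$ be the canonical basis of $\C^n$. To a matrix-valued function $\rho$ we associate the matrices $\cV[\rho](\xi)$ given, for $z\in\C^n$, by
\begin{equation}\label{def V}
\begin{aligned}
\cV[\rho](\xi)z=2\sum_{a,b}\int_{\R^d}\rho_{ab}(\zeta)\Big(&q_+(\xi,\zeta,-\zeta)[z,e_a,e_b]+q_-(\xi,-\zeta,\zeta)[z,e_b,e_a]\\
&+q_+(\zeta,\xi,-\zeta)[e_a,z,e_b]\Big)\d\zeta.
\end{aligned}
\end{equation}
The effective dynamics and its propagator are defined by
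\begin{align}
\dr_t\rho&=-i\big(\cV[\rho]\rho-\rho\cV[\rho]^*\big),&\rho(0,\xi)&=M(\xi),\label{eff}\\
\dr_tS&=-i\cV[\rho]S,&S(0,\xi)&=\mathrm{Id}.\label{def S}
\end{align}
By Lemma \ref{lem eff} below, \eqref{eff} has a unique maximal solution that is Lipschitz in $\xi$ and supported in $\{|\xi|\leq R\}$. We denote its lifespan by $T^*\in(0,\infty]$.

\begin{theorem}\label{main}
Let $s>\frac d2$ and $\bar\rho>0$. There exist $c_0$, depending only on $d$, and $C_0$, depending only on $d,n,s,m,Q,M,R,\kappa,\bar\rho$, with the following property. Let $0<T<T^*$ be such that $|\rho|\leq\bar\rho$ on $[0,T]\times\R^d$. Let $L\geq1$, $\e>0$ and $\la$ satisfy
\begin{equation}\label{scaling}
\la\geq\max\big(\ln L,e^{C_0T}\big),\qquad\err:=C_0\la^{c_0}\big(\e+L^{-\frac12}\big)\leq1.
\end{equation}
Then there is an event $\cE$ of probability at least $1-e^{-\la}$ such that:
\begin{itemize}
\item[(i)] On $\cE$, the system \eqref{KG} has a unique solution with $X\in\mathcal C([0,T\e^{-2}],H^s(L\T^d))$.
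\item[(ii)] For all $t\in[0,T]$ and $k\in\Z^d_L\setminus\{0\}$,
\begin{equation}\label{main 1}
\E\Big(\one_\cE\big|\widehat X(\e^{-2}t,k)-S(t,k)\mu_k\big|^2\Big)\leq\err^2,
\end{equation}
and
\begin{equation}\label{main 2}
\Big|\E\Big(\one_\cE\widehat X(\e^{-2}t,k)\widehat X(\e^{-2}t,k)^*\Big)-\rho(t,k)\Big|\leq\err.
\end{equation}
If $Q(\xi,-\xi)=0$ for all $\xi$, both estimates also hold for $k=0$.
\item[(iii)] For all $t\in[0,T]$,
\begin{equation}\label{main 3}
L^{-d}\sum_{k\in\Z_L^d}\an k^{2s}\,\E\Big(\one_\cE\big|\widehat X(\e^{-2}t,k)-S(t,k)\mu_k\big|^2\Big)\leq\err^2.
\end{equation}
\end{itemize}
\end{theorem}

Every $T<T^*$ satisfies the assumption for some $\bar\rho$. The choices $\la=A\ln L$ and $\la=(\e+L^{-1/2})^{-1/(2c_0)}$ give the two parts of the following corollary.

\begin{corollary}\label{cor}
Let $\beta>0$ and $\e=L^{-1/\beta}$.
\begin{itemize}
\item[(a)] Let $T<T^*$ and $A\geq1$. For large $L$, (i)--(iii) hold with $\PP(\cE)\geq1-L^{-A}$ and $\err\leq C(\ln L)^{c_0}L^{-\min(1/\beta,1/2)}$, where $C$ does not depend on $L$.
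\item[(b)] Assume that $T^*=\infty$ and that $\rho$ is bounded. There is $c>0$ such that, for large $L$, (i)--(iii) hold with $T=c\ln L$, $\PP(\cE)\geq1-e^{-L^c}$ and $\err\leq L^{-c}$.
\end{itemize}
\end{corollary}

\paragraph{The effective dynamics.} For \eqref{toy}, index the components by $j\in\{0,1\}$. Then $q_\pm[a,b,c]_j=q_\pm^ja_jb_{1-j}c_j$, where the $q^j_\pm$ are the scalar kernels of \cite{dSST25}. If $Q^j(\xi,-\xi)=0$, the last term of \eqref{def V} vanishes and $\cV$ is diagonal, with
\begin{equation}\label{V toy}
\cV_{jj}(\xi)=2\int\big(q^j_+(\xi,\zeta,-\zeta)\rho_{1-j,j}(\zeta)+q^j_-(\xi,-\zeta,\zeta)\rho_{j,1-j}(\zeta)\big)\d\zeta.
\end{equation}
Thus \eqref{eff} reads $\dr_t\rho_{jj}=2\,\mathrm{Im}(\cV_{jj})\rho_{jj}$ and $\dr_t\rho_{01}=-i(\cV_{00}-\overline{\cV_{11}})\rho_{01}$. This is the system of \cite{dSST25} for $(\rho^0,\rho^1,\rho^\times)=(\rho_{00},\rho_{11},\rho_{01})$. Their convergence result is therefore \eqref{main 2} in Corollary \ref{cor}(a), for $\beta>2$ and small $T$.

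Part (b) applies, for instance, whenever $Q(u,u)$ is the gradient of a real cubic form on $\R^n$. The coefficients of $Q$ are then real, constant and symmetric in their three indices. Each term of \eqref{def V} is Hermitian when $\rho$ is, so $S$ is unitary and $\rho=SMS^*$ is global and bounded.

\paragraph{The range of validity.} The next proposition, proved in Appendix \ref{app}, shows that the effective dynamics can blow up or decay. It also shows that the logarithm in \eqref{scaling} cannot be dropped.

\begin{prop}\label{prop sharp}
\begin{itemize}
\item[(i)] In the setting of \cite{dSST25}, there are $Q^0,Q^1,M$ such that $T^*<\infty$ and $\int\tr\rho(t,\xi)\d\xi\to\infty$ as $t\to T^*$. For another choice of $M$, $\rho$ is global and bounded, and $\int\tr\rho(t,\xi)\d\xi$ is comparable to $(1+t)^{-1}$.
\item[(ii)] Let $n=1$ and $Q(u,u)=u^2$, with Gaussian data and $M\neq0$. There is $C_1$ such that, if $\e\geq C_1(\ln L)^{-1/2}$, the probability that the solution of \eqref{KG} exists on $[0,1]$ tends to $0$ as $L\to\infty$.
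\end{itemize}
\end{prop}

By \eqref{main 3}, in the first example the energy density of the Klein-Gordon solution exceeds any given constant before time $T^*\e^{-2}$, once $L$ is large.

\subsection{Sketch of proof}

We truncate the frequencies and regard the solution as a function of the Gaussian vector $g$. The proof is a bootstrap on the Lipschitz constant of this function.
\begin{itemize}
\item In Section \ref{sec multi} we show that a translation-invariant Lipschitz function of $g$ obeys multilinear estimates similar to those of a Gaussian field. After integration in time, it also satisfies an approximate Wick rule.
\item In Section \ref{sec stab} we split the linearized operator into two parts. The first contains the trivial resonances, and the second is small on average in time. We define a set of good data and bound the differential of the flow on a large neighbourhood of this set. This step is deterministic.
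\item In Section \ref{sec boot} we assume that the good set has probability at least $1/2$. By concentration, its neighbourhood has probability very close to one, so the estimates of Section \ref{sec multi} apply to the solution. They give the effective dynamics, and they improve the bounds defining the good set.
\item In Section \ref{sec exact} we remove the truncation.
\end{itemize}
The reason why long times can be reached is that the first part of the linearized operator is bounded by the \emph{mass density} of the solution, with no logarithmic loss. This density is controlled by \eqref{eff}. The Lipschitz constant itself only enters terms that carry a positive power of $\e+L^{-1/2}$.

\section{Multilinear estimates}\label{sec multi}

In this section we introduce the truncated system and collect the probabilistic and oscillatory estimates used later.

\subsection{Conventions and truncated system}

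We work under the assumptions of Theorem \ref{main} and set
\[
\eta=\e+L^{-\frac12},\qquad\de=\eta^{\frac1{128}},\qquad h=\eta^{\frac18}=\de^{16},\qquad\ga=\eta^{\frac12},\qquad N=\la^5.
\]
The constants in $\lesssim$ may depend on $d,n,s,m,Q,M,R,\kappa,\bar\rho$, but not on $T,L,\e,\la,c_0,C_0$. We write
\[
a\preceq b\quad\text{if}\quad a\lesssim\la^cb\ \text{ for some $c$ depending only on $d$.}
\]
The constants $c_0$ and $C_0$ are chosen last. By \eqref{scaling}, we may therefore use the following facts finitely many times:
\begin{itemize}
\item $L$ and $\la$ are larger than any given constant, $T\leq\la$, and $3R\leq N\leq L/2$;
\item $e^{CT}\leq\la$ for any given constant $C$;
\item a quantity that is $\preceq\de$ is smaller than any given constant.
\end{itemize}
The notation $\|\cdot\|$ stands for the $\ell^2$ norm and for the induced norms of linear and multilinear maps. For a random object, $\|\cdot\|_{L^p}=(\E\|\cdot\|^p)^{1/p}$.

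From now on $\chi(k)=\min(1,(2-|k|/N)_+)$. Let $\HN$ be the subspace of $\ell^2(\Z_L^d;\C^{2n})$ of sequences supported in $\{|k|\leq2N\}$. Let $\fn,\fb,\fc$ be the symbols $\fn^\chi,\fb^\chi,\fc^\chi$ multiplied by $e^{|k|-\sum_i|k_i|}$. They are symmetric and bounded. By Lemma \ref{lem NF}, $\fc$ is Lipschitz on $\R^{3d}$ uniformly in $N$, and
\begin{equation}\label{c diag}
|\fc(\ell,-\ell,k)|\lesssim e^{-2|\ell|}.
\end{equation}
When a symbol acts \emph{on $\HN$}, it is understood to be restricted to $|k|,|k_i|\leq2N$. We set $\bB_t=\Op(\fb_t)$ and $\bC_t=\Op(\fc_t)$ on $\HN$. For $Y_t(k)=e^{|k|}x_t(k)$, equation \eqref{eq chi} becomes the ordinary differential equation
\begin{equation}\label{ODE}
\dot Y_t=\e^{-1}\Op(\fn_t)(Y_t,Y_t)
\end{equation}
in $\HN$, and \eqref{NF} becomes
\begin{equation}\label{NFY}
\frac{\d}{\d t}\big(Y_t-\e\bB_t(Y_t,Y_t)\big)=\bC_t(Y_t,Y_t,Y_t).
\end{equation}
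We denote by $\Phi_t$ the flow of \eqref{ODE} starting at time $0$. It commutes with translations. The random datum is $Y_\init(k)=e^{|k|}(\mu_k,\overline{\mu_{-k}})$.

\subsection{Gaussian inequalities}

We use three classical results. Let $g'$ be an independent copy of $g$, and let $p\geq1$.
\begin{itemize}
\item[(G1)] \emph{The Maurey--Pisier inequality} \cite[Theorem 2.2]{Pis86}. If $f$ is locally Lipschitz, of polynomial growth, with values in a finite-dimensional normed space, then
\[
\|f(g)-\E f(g)\|_{L^p}\leq\tfrac\pi2\|Df(g)g'\|_{L^p}.
\]
For scalar $f$ the right side is at most $C\sqrt p\,\|\nabla f(g)\|_{L^p}$.
\item[(G2)] \emph{The noncommutative Khintchine inequality}, obtained by integrating the tail bound of \cite[Theorem 1.5]{Tro12}. For $D_1\times D_2$ matrices $A_i$ and independent standard Gaussians $g_i$,
\[
\Big\|\sum g_iA_i\Big\|_{L^p}\leq C\sigma\sqrt{p+\ln(D_1+D_2)},\qquad\sigma^2=\max\Big(\Big\|\sum A_iA_i^*\Big\|,\Big\|\sum A_i^*A_i\Big\|\Big).
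\]
Thus $\sigma$ is the larger of the two matrix norms obtained by counting $i$ as a column index or as a row index.
\item[(G3)] \emph{Gaussian concentration} \cite[Section 1.1]{LT91}. If $f$ is $K$-Lipschitz and $\PP(f(g)\leq0)\geq\frac12$, then $\PP(f(g)\geq r)\leq e^{-r^2/(2K^2)}$ for $r>0$.
\end{itemize}
Let $G$ be a standard Gaussian vector of $\HN$, seen as a real Euclidean space, independent of $g'$. If $P$ is a real-linear map into $\HN$, then $\|P\|G$ has the law of $Pg'+(\|P\|^2-PP^\top)^{1/2}G$. By Jensen's inequality, every seminorm $\mathsf n$ on $\HN$ satisfies
\begin{equation}\label{contraction}
\|\mathsf n(Pg')\|_{L^p}\leq\|P\|\,\|\mathsf n(G)\|_{L^p}.
\end{equation}

\begin{definition}
A random vector is \textbf{admissible} if it has the form $Y=F(Y_\init)$, where $F:\HN\to\HN$ commutes with translations and is Lipschitz on balls, with a constant growing at most polynomially in the radius. We denote by $DY$ its differential with respect to $g$, and set
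\[
\|Y\|_{\DD^p}=\|DY\|_{L^p}+L^{-\frac d2}\|\E Y\|,\qquad Y^\circ=Y-\E Y.
\]
The space $\DD^p$ is the completion of the space of admissible vectors for this norm.
\end{definition}

By (D2) and (D3), $\|Y_\init\|_{\DD^p}\lesssim1$ for all $p$. Let $Y,Y_1,Y_2$ be admissible. By (D1), $\E Y$ is supported at $k=0$, and $\E(Y_1(k_1)\otimes Y_2(k_2))=0$ unless $k_1+k_2=0$. Hence $\E\Op(a)(Y_1,Y_2,\cdot)$ is a Fourier multiplier, and
\begin{equation}\label{mean op}
\|\E\Op(a)(Y_1,Y_2,\cdot)\|\leq\sup_kL^{-d}\sum_\ell|a(\ell,-\ell,k)|\,\|Y_1(\ell)\|_{L^2}\|Y_2(-\ell)\|_{L^2}.
\end{equation}
From (G1) and \eqref{contraction}, applied at fixed $g$, we get
\begin{equation}\label{domination}
\|\mathsf n(Y^\circ)\|_{L^p}\leq\tfrac\pi2\|DY\|_{L^p}\|\mathsf n(G)\|_{L^p}.
\end{equation}
In particular, for $2\leq p\leq16$,
\begin{equation}\label{one mode}
\|Y^\circ(k)\|_{L^p}\lesssim\|DY\|_{L^p},\qquad\|Y\|_{L^p}\preceq L^{\frac d2}\|Y\|_{\DD^p}.
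\end{equation}

\subsection{Random operators}\label{sec random op}

For symbols $b$ and $a$ of orders $2$ and $3$, we define
\[
[b]=\sup\an{k_1}^d|b|,\qquad[a]^2=\sup L^{-d}\sum\an{k_1}^{2d}\an{k_2}^{2d}|a|^2,\qquad\{a\}^2=\sup_kL^{-2d}\sum_{k_1+k_2+k_3=k}|a|^2.
\]
In $[a]$, the supremum is over all ways of fixing one of $k,k_3$ and one of $k_1,k_2$. The sum is over the two other frequencies, subject to $k=k_1+k_2+k_3$. On $\HN$, each of these three quantities is $\preceq$ the supremum of the symbol.

\begin{lemma}\label{lem op}
Let $a,b$ be supported in $\{|k_i|\leq L^{3d}\text{ for all }i\}$. Then $\|\Op(b)\|\lesssim[b]$ and $\|\Op(a)\|\lesssim[a]$. Moreover, for admissible vectors and $2\leq p\leq\la$,
\begin{align}
\|\Op(b)(Y,\cdot)\|_{L^p}&\lesssim\sqrt\la\,[b]\,\|Y\|_{\DD^p},\label{op1}\\
\|\Op(a)(Y,\cdot,\cdot)\|_{L^p}&\lesssim\sqrt\la\,[a]\,\|Y\|_{\DD^p},\label{op2}\\
\|\Op(a)(Y_1,Y_2,\cdot)-\E\Op(a)(Y_1,Y_2,\cdot)\|_{L^p}&\lesssim\la\,[a]\,\|Y_1\|_{\DD^{2p}}\|Y_2\|_{\DD^{2p}}.\label{op3}
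\end{align}
\end{lemma}

\begin{proof}
By taking components, we may assume that symbols and sequences are scalar. All the matrices below have size at most $L^{C(d)}$, so the square root in (G2) is $\lesssim\sqrt\la$. We will use that $L^{-d}\sum_\ell\an\ell^{-2d}\lesssim1$.

We have $\Op(b)(f,\cdot)=\sum_{k_1}f(k_1)A_{k_1}$, where $A_{k_1}$ is a weighted shift of norm at most $L^{-d/2}\an{k_1}^{-d}[b]$. Hence $\sum\|A_{k_1}\|^2\lesssim[b]^2$, and $\|\Op(b)\|\lesssim[b]$. Together with (G2) and \eqref{domination}, this gives \eqref{op1} for $Y^\circ$. The bound on $A_0$ gives it for $\E Y$.

Consider now the tensor $\mathsf T=L^{-d}a\,\one_{k=k_1+k_2+k_3}$. We write $\|\mathsf T\|_{I;J}$ for its norm as a matrix with row indices $I$ and column indices $J$. We claim that
\begin{equation}\label{flatten}
\|\mathsf T\|_{k;k_1k_2k_3}+\|\mathsf T\|_{kk_1k_2;k_3}+\|\mathsf T\|_{kk_1;k_2k_3}+\|\mathsf T\|_{kk_2;k_1k_3}\lesssim[a].
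\end{equation}
The rows of the first matrix have disjoint supports, and each has squared norm $L^{-2d}\sum_{k_1,k_2}|a|^2\lesssim[a]^2$. The same is true of the columns of the second matrix. For the last two we use Schur's test. Each row or column sum has the form $L^{-d}\sum|a|$, with one of $k,k_3$ and one of $k_1,k_2$ fixed, and is $\lesssim[a]$ by the Cauchy--Schwarz inequality. This proves \eqref{flatten}, and in particular $\|\Op(a)\|\lesssim[a]$.

Set $\mathsf T_f=\sum_{k_1}f(k_1)\mathsf T$ and $\mathsf n(f)=\|\mathsf T_f\|_{k;k_2k_3}+\|\mathsf T_f\|_{kk_2;k_3}$. By (G2) and \eqref{flatten}, $\|\mathsf n(G)\|_{L^{p'}}\lesssim\sqrt\la[a]$ for $p'\leq2\la$. If $f$ is supported at $0$, the disjoint support argument gives $\mathsf n(f)\lesssim L^{-d/2}[a]\|f\|$. With \eqref{domination} we obtain
\begin{equation}\label{n Y}
\|\mathsf n(Y)\|_{L^{p'}}\lesssim\sqrt\la\,[a]\,\|Y\|_{\DD^{p'}},\qquad 2\leq p'\leq2\la.
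\end{equation}
This implies \eqref{op2}. To prove \eqref{op3} we apply (G1). The differential in the direction $g'$ is
\[
\Op(a)(Y_1,DY_2\,g',\cdot)+\Op(a)(DY_1\,g',Y_2,\cdot).
\]
At fixed $g$, \eqref{contraction} and (G2) bound the $L^p$ norm in $g'$ of the first term by $C\sqrt\la\,\|DY_2\|\,\mathsf n(Y_1)$. We conclude with H\"older's inequality and \eqref{n Y}. The second term is treated in the same way, because $k_1$ and $k_2$ play the same role in $[a]$.
\end{proof}

\begin{corollary}\label{cor alg}
For admissible $Y$, we have $\|\bB_t(Y,Y)\|_{\DD^8}\preceq\|Y\|_{\DD^{32}}^2$ and $\|\bC_t(Y,Y,Y)\|_{\DD^8}\preceq\|Y\|_{\DD^{32}}^3$.
\end{corollary}

\begin{proof}
By \eqref{op1}, \eqref{op3}, \eqref{mean op} and \eqref{one mode}, we have $\|\bB_t(Y,\cdot)\|_{L^{16}}\preceq\|Y\|_{\DD^{32}}$ and $\|\bC_t(Y,Y,\cdot)\|_{L^{16}}\preceq\|Y\|^2_{\DD^{32}}$. The two differentials are $2\bB_t(Y,\cdot)DY$ and $3\bC_t(Y,Y,\cdot)DY$, and we bound them by H\"older's inequality. The expectations are bounded by the Cauchy--Schwarz inequality and \eqref{one mode}.
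\end{proof}

The next lemma replaces the Wick formula. For a symmetric symbol $a$ of order $3$ on $\HN$, we define
\[
\cW_a(Y_1,Y_2,Y_3)=\Op(a)(Y_1,Y_2,Y_3)-\sum_{(i,j,l)}\big(\E\Op(a)(Y_i,Y_j,\cdot)\big)Y_l,
\]
where $(i,j,l)$ runs over the three cyclic permutations of $(1,2,3)$.

\begin{lemma}\label{lem wick}
Let $Y_1,Y_2,Y_3$ be admissible with $\|Y_i\|_{\DD^8}\leq1$, and let $k\neq0$. Then $\|\cW_a(Y_1,Y_2,Y_3)(k)\|_{L^2}\preceq\sup|a|$. If moreover $\E Y_i=0$ for all $i$, then
\[
\|\cW_a(Y_1,Y_2,Y_3)(k)\|_{L^2}+L^{-\frac d2}\|\E\Op(a)(Y_1,Y_2,Y_3)\|\preceq\{a\}.
\]
\end{lemma}

\begin{proof}
Let $F_{ij}=\Op(a)(Y_i,Y_j,\cdot)-\E\Op(a)(Y_i,Y_j,\cdot)$, and let $r_{ij}(k)$ be the norm of $w\mapsto(F_{ij}w)(k)$. The differential of $\cW_a$ is $\sum F_{ij}DY_l$. Since $\cW_a(k)$ is centred for $k\neq0$, (G1) gives
\[
\|\cW_a(k)\|_{L^2}\lesssim\sum\|r_{ij}(k)\|_{L^4}.
\]
The first claim follows from \eqref{op3}.

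Assume now that the $Y_i$ are centred, so that $\|Y_i(\ell)\|_{L^8}\lesssim1$ for every $\ell$. Let $k$ be arbitrary. The gradient of the entry $F_{12}(k,k_3)$ is bounded by a constant times
\[
\|DY_2\|\Big(L^{-2d}\sum_{k_1+k_2=k-k_3}|a|^2|Y_1(k_1)|^2\Big)^{\frac12}+\|DY_1\|\Big(L^{-2d}\sum_{k_1+k_2=k-k_3}|a|^2|Y_2(k_2)|^2\Big)^{\frac12}.
\]
By (G1) and the inequalities of H\"older and Minkowski, $\|F_{12}(k,k_3)\|_{L^4}^2\lesssim L^{-2d}\sum_{k_1+k_2=k-k_3}|a|^2$. Summing over $k_3$ gives $\|r_{12}(k)\|_{L^4}\lesssim\{a\}$, and likewise for the other $r_{ij}$. This proves the bound on $\cW_a$. Finally, $\E\Op(a)(Y_1,Y_2,Y_3)=\E(F_{12}Y_3)$ is supported at $0$. Its norm is at most $\|r_{12}(0)\|_{L^2}\|Y_3\|_{L^2}\preceq L^{d/2}\{a\}$.
\end{proof}

\subsection{Oscillating integrals}

For a symbol $a$ and an interval $I\subset[0,T]$, we set $a_I=\int_Ia_t\,\d t$. Each block satisfies
\begin{equation}\label{aI}
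|a_I|\preceq|a|\min(1,\e^2|\Omega|^{-1}).
\end{equation}

\begin{lemma}\label{lem count}
For $|\ell|\leq4N$, $\omega\in\R$ and $\nu>0$, let
\[
n_\pm=L^{-d}\,\#\big\{\xi\in\Z_L^d:\ |\xi|\leq2N,\ |\an\xi\pm\an{\xi-\ell}-\omega|\leq\nu\big\}.
\]
Then $n_+\preceq\nu^{1/2}+L^{-1}$ and, if $\ell\neq0$, $n_-\preceq\nu|\ell|^{-1}+L^{-1}$.
\end{lemma}

\begin{proof}
The Hessian of $\an\xi$ lies between $m\an\xi^{-3}\mathrm{Id}$ and $m^{-1/2}\mathrm{Id}$. On a line parallel to the first axis, the second derivative of $\an\xi+\an{\xi-\ell}$ is thus $\gtrsim N^{-3}$ for $|\xi|\leq2N$. The points counted on this line lie in at most two intervals of length $\lesssim(N^3\nu)^{1/2}$. There are $\lesssim(NL)^{d-1}$ lines to consider, which bounds $n_+$.

Let $\phi(\xi)=\an\xi-\an{\xi-\ell}$. The bounds on the Hessian show that $|\nabla\phi|\lesssim|\ell|$ and that $\frac\ell{|\ell|}\cdot\nabla\phi\gtrsim N^{-3}|\ell|$ for $|\xi|\leq3N$. The cubes of side $L^{-1}$ centred at the points counted in $n_-$ are contained in $\{|\xi|\leq3N,\ |\phi-\omega|\leq\nu+C|\ell|L^{-1}\}$. Integrating first in the direction of $\ell$, we see that this set has measure $\lesssim N^{d+2}(\nu|\ell|^{-1}+L^{-1})$.
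\end{proof}

\begin{lemma}\label{lem cI}
On $\HN$ we have $\{\fc_I\}\preceq\eta$ for every interval $I\subset[0,T]$.
\end{lemma}

\begin{proof}
Fix $k$ and the signs. We claim that the number of triples with sum $k$, $|k_i|\leq2N$ and $|\Omega|\leq\nu$ is $\preceq L^{2d}(\nu+L^{-1})$. If $\iota_1=\iota_2=\iota_3$, then $|\Omega|\geq\sqrt{9m+|k|^2}-\an k\gtrsim N^{-1}$. So either there is no such triple, or $\nu\gtrsim N^{-1}$ and the trivial count suffices. Otherwise we may assume $\iota_2=-\iota_3$. We fix $k_1$ and use the bound on $n_-$ with $\ell=k-k_1$, or the trivial count if $\ell=0$. The claim follows, since $L^{-d}\sum_{0<|\ell|\leq4N}|\ell|^{-1}\lesssim N^d\ln L\preceq1$. By \eqref{aI} and a dyadic decomposition,
\[
\{\fc_I\}^2\preceq\sum_{j\geq0}4^{-j}(2^j\e^2+L^{-1})\lesssim\eta^2.\qedhere
\]
\end{proof}

To use these bounds with time-dependent arguments, we rely on the following form of the classical averaging argument.

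\begin{lemma}\label{lem av}
Let $E,F$ be Banach spaces and let $E_0$ be a closed subspace of $E$. Let $(\Theta_\tau)_{\tau\in[0,t]}$ be a continuous family of bounded $j$-linear maps from $E^j$ to $F$. Let $w\in\mathcal C([0,t],E)$ and $z\in\mathcal C^1([0,t],E_0)$, and set $V(z)=\|z_0\|+\int_0^t\|\dot z_\tau\|\d\tau$. Then
\begin{align*}
\Big\|\int_0^t\Theta_\tau(w_\tau,\dots,w_\tau)\d\tau\Big\|\leq{}&V(z)^j\sup_{\tau\leq t}\Big\|\Big(\int_\tau^t\Theta_{\tau'}\d\tau'\Big)_{|E_0^j}\Big\|\\
&+j\sup\|w-z\|\,\sup(\|w\|+\|z\|)^{j-1}\int_0^t\|\Theta_\tau\|\d\tau.
\end{align*}
\end{lemma}

\begin{proof}
The second term bounds the effect of replacing $w$ by $z$. Let $P_\tau=\int_\tau^t\Theta_{\tau'}\d\tau'$. An integration by parts gives
\[
\int_0^t\Theta_\tau(z_\tau,\dots,z_\tau)\d\tau=P_0(z_0,\dots,z_0)+\sum\int_0^tP_\tau(z_\tau,\dots,\dot z_\tau,\dots,z_\tau)\d\tau,
\]
where the sum is over the $j$ positions of $\dot z_\tau$. With $v(\tau)=\|z_0\|+\int_0^\tau\|\dot z\|$, we conclude by using $v(0)^j+\int_0^tjv^{j-1}\dot v=V(z)^j$.
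\end{proof}

\section{Stability of the truncated flow}\label{sec stab}

This section is deterministic. Its aim is the following proposition, in which $\cG_2(t_1)$ is the set of good data of Definition \ref{def good} below.

\begin{prop}\label{prop stab}
Let $t_1\in[0,T]$, $y\in\cG_2(t_1)$ and $y'\in\HN$ with $\|y'-y\|\leq3\la^2$. Then $\Phi_t(y')$ is defined for $t\in[0,t_1]$, and
\[
\|\Phi_t(y')\|\leq3L^d,\qquad\|D\Phi_t(y')\|\lesssim\la.
\]
\end{prop}

\subsection{Decomposition of the linear response}

We partition $\R^d$ into a grid of cubes of side $h$, and denote by $k^*$ the centre of the cube containing $k$. We define
\begin{align*}
\fc^1&=\fc(k_1^*,k_2^*,-k_2^*)\one_{|k_2+k_3|\leq\ga},&\fc^2&=\fc(k_1^*,k_2^*,-k_1^*)\one_{|k_1+k_3|\leq\ga},\\
\fc^\sharp&=(\fc-\fc^1-\fc^2)\one_{k_1+k_2\neq0},&\fc^\flat&=\fc-\fc^\sharp.
\end{align*}
On $\HN$ we set $\bC^\sharp_t=\Op(\fc_t^\sharp)$ and $\bC^\flat_t=\Op(\fc_t^\flat)$. These maps are symmetric in their first two arguments.

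\begin{lemma}\label{lem sharp}
On $\HN$ we have $[\fc^\sharp]\preceq1$, and $[\fc^\sharp_I]\preceq\de^{16}$ for every interval $I\subset[0,T]$.
\end{lemma}

\begin{proof}
The first bound holds because $\fc^\sharp$ is bounded. For the second, we may assume by symmetry that $k_1$ and one of $k,k_3$ are fixed, and that we sum over $k_2$. We split $L^{-d}\sum|\fc_I^\sharp|^2$ according to the sizes of $k_2+k_3=k-k_1$ and $k_1+k_3=k-k_2$.
\begin{itemize}
\item If both have length at most $\ga$, then $k_2$ lies in a fixed ball of radius $\ga\geq L^{-1}$. The contribution is $\preceq\ga^d$.
\item If exactly one has length at most $\ga$, then $|\fc^\sharp|\lesssim h$ because $\fc$ is Lipschitz. The contribution is $\preceq h^2$.
\item Otherwise $\Omega=\pm\an{k_2}\pm\an{k_2-\ell}+\omega$, where $\omega$ is fixed and $|\ell|>\ga$. Here $\ell=k-k_1$ if $k$ is fixed, and $\ell=-k_1-k_3$ if $k_3$ is fixed. By \eqref{aI} and Lemma \ref{lem count} with $\nu=\e$, the contribution is $\preceq\e^2+\e^{1/2}+\e\ga^{-1}+L^{-1}\lesssim\eta^{1/2}$.
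\end{itemize}
Each contribution is $\preceq h^2=\de^{32}$, and the weights in $[\,\cdot\,]$ are $\preceq1$.
\end{proof}

The operator $\bC_t^\flat$ is not small, and we must bound it without losing any power of $\la$. For a cube $J$ and a scalar sequence $\phi$, we define $E_J(\phi):\ell^2(\Z_L^d)\to\ell^2(\Z_L^d\cap\{|\ell|\leq\ga\})$ by
\[
(E_J(\phi)w)(\ell)=L^{-\frac d2}\sum_{k\in J}\phi(k)w(\ell-k).
\]
For $f\in\HN$, let $\phi_{t,\alpha}$, $1\leq\alpha\leq2n$, be the scalar components of $(e^{-i\iota\e^{-2}t\an k}f^\iota(k))_{\iota=\pm}$. We define the seminorm
\[
\fe_t(f)=\Big(\sum_{J,\alpha}\|E_J(\phi_{t,\alpha})\|^2\Big)^{\frac12}.
\]
It is invariant under translations. The norm of $E_J(\phi)$ lies between that of its row $\ell=0$ and its Hilbert--Schmidt norm, so
\begin{equation}\label{e bounds}
L^{-\frac d2}\|f\|\leq\fe_t(f)\lesssim\ga^{\frac d2}\|f\|.
\end{equation}

\begin{lemma}\label{lem flat}
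For all $f\in\HN$ we have $\|\bC^\flat_t(f,f,\cdot)\|\lesssim\fe_t(f)^2$.
\end{lemma}

\begin{proof}
The symbol $\fc^\flat-\fc^1-\fc^2$ is bounded and supported in $\{k_1+k_2=0\}$. It contributes a multiplier of norm $\lesssim L^{-d}\|f\|^2\leq\fe_t(f)^2$. By symmetry it remains to treat $\fc^1$.

We pair $\Op(\fc^1_t)(f,f,w)$ with $z\in\HN$, take components, and absorb the four factors of $e^{i\e^{-2}t\Omega}$ into the four sequences. Let $z^\dagger(k)=\overline{z(-k)}$ and $\ell=k_2+k_3$. We obtain a bounded number of sums of the form
\[
\sum_{J,J'}c_{JJ'}\sum_{|\ell|\leq\ga}\big(E_J(\phi_{t,\alpha})z^\dagger\big)(-\ell)\,\big(E_{J'}(\phi_{t,\alpha'})w\big)(\ell),\qquad|c_{JJ'}|\lesssim1.
\]
Each is $\lesssim\sum_J\|E_J(\phi_{t,\alpha})z^\dagger\|\sum_{J'}\|E_{J'}(\phi_{t,\alpha'})w\|$. Now $E_J(\phi)w$ depends only on the restriction of $w$ to the $\ga$-neighbourhood of $-J$. These neighbourhoods have bounded overlap, since $\ga\leq h$. By the Cauchy--Schwarz inequality, $\sum_{J'}\|E_{J'}(\phi_{t,\alpha'})w\|\lesssim\fe_t(f)\|w\|$, and similarly for $z^\dagger$.
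\end{proof}

We fix a constant $\mathcal M$, depending only on $d,n,R,\bar\rho$, such that
\begin{equation}\label{def M}
2L^{-d}\sum_ke^{2|k|}\tr\rho(t,k)\leq\mathcal M\quad\text{for all }t\leq T,
\end{equation}
and we set $\Gamma=10(1+T)(2\mathcal M+1)$.

\begin{definition}\label{def good}
For $t_1\in[0,T]$ and $j\in\{1,2\}$, $\cG_j(t_1)$ is the set of $y\in\HN$ such that $Y_t=\Phi_t(y)$ is defined on $[0,t_1]$ and satisfies, for all $t\leq t_1$,
\begin{align}
\int_0^{t_1}\fe_\tau(Y_\tau)^2\d\tau&\leq j\Gamma,\label{good1}\\
\int_0^{t_1}\big(\|\bC_\tau^\sharp(Y_\tau,Y_\tau,\cdot)\|+\|\bC_\tau^\sharp(Y_\tau,\cdot,\cdot)\|\big)\d\tau&\leq j\de^{-1},\label{good2}\\
\Big\|\int_0^t\bC_\tau^\sharp(Y_\tau,Y_\tau,\cdot)\d\tau\Big\|+\Big\|\int_0^t\bC_\tau^\sharp(Y_\tau,\cdot,\cdot)\d\tau\Big\|+\e\|\bB_t(Y_t,\cdot)\|&\leq j\de^6,\label{good3}\\
\|Y_t\|&\leq jL^d.\label{good4}
\end{align}
\end{definition}

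These sets are invariant under translations. They are closed, by \eqref{good4} and continuous dependence on the data.

\subsection{Linear estimates}

\begin{lemma}\label{lem lin}
Let $Y$ solve \eqref{ODE} on $[0,t_1]$, and assume that for all $t\leq t_1$
\begin{equation}\label{weak}
\begin{aligned}
\int_0^{t_1}\fe_\tau(Y_\tau)^2\d\tau&\leq4\Gamma,&\int_0^{t_1}\|\bC_\tau^\sharp(Y_\tau,Y_\tau,\cdot)\|\d\tau&\leq\de^{-2},\\
\Big\|\int_0^t\bC_\tau^\sharp(Y_\tau,Y_\tau,\cdot)\d\tau\Big\|&\leq\de^3,&\e\|\bB_t(Y_t,\cdot)\|&\leq\de^5.
\end{aligned}
\end{equation}
Let $w_t=D\Phi_t(Y_0)w_0$ with $\|w_0\|\leq1$, and let $z_t=w_t-2\e\bB_t(Y_t,w_t)$. Then, on $[0,t_1]$,
\[
\sup\|w\|\lesssim\la,\qquad V(z)\preceq\de^{-2},\qquad\sup\|w-z\|\preceq\de^5.
\]
\end{lemma}

\begin{proof}
Let $A_t^\flat=3\bC_t^\flat(Y_t,Y_t,\cdot)$, $A_t^\sharp=3\bC_t^\sharp(Y_t,Y_t,\cdot)$ and $A=A^\flat+A^\sharp$. Differentiating \eqref{NFY} with respect to the datum gives $\dot z=Aw$. By Lemma \ref{lem flat}, $\int\|A^\flat\|\lesssim\Gamma$, and so $\int\|A\|\lesssim\de^{-2}$. Set $P_t=\int_0^tA^\sharp_\tau\d\tau$ and $\zeta=z-Pz$. By \eqref{weak}, $\frac12\|w\|\leq\|\zeta\|\leq2\|w\|$. Moreover
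\[
\dot\zeta=A^\flat w+A^\sharp(w-z)-PAw,
\]
so that $\|\dot\zeta\|\lesssim(\|A^\flat\|+\de^5\|A^\sharp\|+\de^3\|A\|)\|\zeta\|$. The integral of the factor in parentheses is $\lesssim\Gamma\lesssim1+T$. Gronwall's lemma gives $\|w_t\|\lesssim e^{CT}\leq\la$. The two other bounds follow from $\dot z=Aw$ and from the definition of $z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop stab}}

Let $Y^\sigma_t=\Phi_t(y+\sigma(y'-y))$ and $Y=Y^0$. Let $\Sigma$ be the set of $\sigma\in[0,1]$ such that, for every $\sigma'\leq\sigma$, $Y^{\sigma'}$ is defined on $[0,t_1]$ and satisfies \eqref{weak}. It contains $0$.

Let $\sigma\in\Sigma$ and $w=Y^\sigma-Y=\int_0^\sigma\dr_{\sigma'}Y^{\sigma'}\d\sigma'$. Integrating the bounds of Lemma \ref{lem lin} in $\sigma'$, we find a $\mathcal C^1$ path $z$ such that
\begin{equation}\label{w}
\sup\|w\|\lesssim\la^3,\qquad V(z)\preceq\de^{-2},\qquad\sup\|w-z\|\preceq\de^5.
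\end{equation}
In particular $\|Y_t^\sigma\|\leq3L^d$, and therefore $\Sigma$ is closed. We now show that $Y^\sigma$ satisfies \eqref{weak} with strict inequalities.

By \eqref{e bounds}, $\int\fe_\tau(w_\tau)^2\d\tau\preceq\ga^d$. Together with \eqref{good1}, this gives the first inequality. By Lemma \ref{lem op}, $\e\|\bB_t(w_t,\cdot)\|\preceq\e$, which gives the last one. For the other two we write
\[
\bC^\sharp(Y^\sigma,Y^\sigma,\cdot)=\bC^\sharp(Y,Y,\cdot)+2\bC^\sharp(Y,w,\cdot)+\bC^\sharp(w,w,\cdot).
\]
By \eqref{good2} and $\|\bC_\tau^\sharp\|\preceq1$, the integral of the norm of this operator is $\preceq\de^{-1}$, hence less than $\de^{-2}$. Next we apply Lemma \ref{lem av} with $E=E_0=\HN$, and with $F$ the space of operators on $\HN$. For $j=1$ and $\Theta_\tau(f)=\bC_\tau^\sharp(Y_\tau,f,\cdot)$, we use \eqref{good2}, \eqref{good3} and \eqref{w} to get
\[
\Big\|\int_0^t\bC_\tau^\sharp(Y_\tau,w_\tau,\cdot)\d\tau\Big\|\preceq\de^{-2}\de^6+\de^5\de^{-1}.
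\]
For $j=2$ and $\Theta_\tau(f_1,f_2)=\bC_\tau^\sharp(f_1,f_2,\cdot)$, we use Lemmas \ref{lem op} and \ref{lem sharp} to get
\[
\Big\|\int_0^t\bC_\tau^\sharp(w_\tau,w_\tau,\cdot)\d\tau\Big\|\preceq\de^{-4}\de^{16}+\de^5.
\]
Thus $\|\int_0^t\bC^\sharp_\tau(Y_\tau^\sigma,Y_\tau^\sigma,\cdot)\d\tau\|\preceq\de^4$, which is less than $\de^3/2$.

It follows that $\Sigma$ is open in $[0,1]$, so $\Sigma=[0,1]$. The bound on $D\Phi_t(y')$ is given by Lemma \ref{lem lin}.\qed

\section{Resonant system and bootstrap argument}\label{sec boot}

The aim of this section is to prove the following proposition.

\begin{prop}\label{prop boot}
We have $\PP(Y_\init\in\cG_2(T))\geq\frac12$.
\end{prop}

Section \ref{sec eff} is devoted to \eqref{eff}. In Sections \ref{sec cut} and \ref{sec comp} we fix $t_1\in[0,T]$ and assume that
\begin{equation}\label{H}\tag{H}
\PP(Y_\init\in\cG_2(t_1))\geq\tfrac12.
\end{equation}
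In Section \ref{sec proof boot} we improve \eqref{H} and conclude. All the estimates of this section will then hold with $t_1=T$.

\subsection{Analysis of the resonant system}\label{sec eff}

\begin{lemma}\label{lem eff}
Equation \eqref{eff} has a unique maximal solution in the space of Lipschitz maps supported in $\{|\xi|\leq R\}$, and $\rho=SMS^*$. If $T^*<\infty$, then $\int_0^{T^*}\|\rho(t)\|_{L^1}\d t=\infty$. Under the assumptions of Theorem \ref{main}, $\|S(t)\|_{L^\infty}+\|\rho(t)\|_{W^{1,\infty}}\lesssim\la$ on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem NF}, $\|\cV[\rho]\|_{W^{1,\infty}}\lesssim\|\rho\|_{L^1}$. The right side of \eqref{eff} is thus a bounded real quadratic map on the space in question, and the Cauchy--Lipschitz theorem applies. Both $\rho$ and $SMS^*$ solve the same linear equation with the same datum, so they coincide. The other claims follow from Gronwall's lemma, since $\|\dr_t\rho\|_{W^{1,\infty}}\lesssim\|\rho\|_{L^1}\|\rho\|_{W^{1,\infty}}$ and $|\dr_tS|\lesssim\|\rho\|_{L^1}|S|$.
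\end{proof}

We define the admissible vectors
\[
Y_t^\app(k)=e^{|k|}\Big(S(t,k)\mu_k,\ \overline{S(t,-k)\mu_{-k}}\Big).
\]
They are supported in $\{|k|\leq R\}$. Since $\rho=SMS^*$, we have $\|Y_t^\app(k)\|_{L^2}\lesssim1$, and $L^{-d}\E\|Y_t^\app\|^2\leq\mathcal M$ by \eqref{def M}. For admissible $Y$, we introduce the Fourier multiplier
\[
\cA_t[Y]=3\,\E\bC_t(Y,Y,\cdot).
\]

\begin{lemma}\label{lem app}
For all $k$ and all $t\leq T$,
\[
\Big\|Y_t^\app(k)-Y_\init(k)-\int_0^t\big(\cA_\tau[Y^\app_\tau]Y^\app_\tau\big)(k)\d\tau\Big\|_{L^2}\preceq\e^2+L^{-1}.
\]
\end{lemma}

\begin{proof}
We may assume $|k|\leq R$. All the cutoffs $\chi$ are then equal to $1$, and the exponential weights cancel in $\cA_\tau[Y_\tau^\app](k)$. This matrix is a sum of three terms, one for each position of the free argument in $-i\iota q_{\iota\iota_2}$. By (D1) and (D2), the two other arguments have opposite frequencies and opposite signs, and
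\[
\E\big(Y^{\app,+}_{\tau,a}(\zeta)\,Y^{\app,-}_{\tau,b}(-\zeta)\big)=e^{2|\zeta|}\rho_{ab}(\tau,\zeta).
\]
Hence $\Omega=(\iota-\iota')\an k$, where $\iota'$ is the sign of the free argument.

Let $\iota=\iota'=+$, and recall that $q_\pm$ is symmetric in its first and third slots. The first and third positions give the first two terms of \eqref{def V}, according to whether $\iota_2=+$ or $\iota_2=-$. The second position gives the last term, once for each value of $\iota_1$. This block is therefore the Riemann sum of $-i\cV[\rho(\tau)](k)$ over $\zeta\in\Z_L^d$. By Lemmas \ref{lem NF} and \ref{lem eff}, it differs from $-i\cV[\rho(\tau)](k)$ by $O(\la L^{-1})$. The block $\iota=\iota'=-$ is the conjugate of the same sum at $-k$. By \eqref{def S}, these two blocks produce $Y^\app_t(k)-Y_\init(k)$, up to an error $\preceq L^{-1}$.

The two other blocks are $e^{\pm2i\e^{-2}\tau\an k}$ times a matrix that is bounded, together with its $\tau$-derivative. Since also $\|\dr_\tau Y_\tau^\app(k)\|_{L^2}\lesssim1$, an integration by parts shows that their contribution is $\preceq\e^2$.
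\end{proof}

\subsection{The cut-off solution}\label{sec cut}

Assume \eqref{H}. Let $\varphi$ be the distance from $Y_\init$ to $\cG_2(t_1)$. It is a Lipschitz function of $g$, with constant $\lesssim1$. By (G3), there is $c>0$ such that
\begin{equation}\label{conc}
\PP(\varphi\geq\la^2)\leq e^{-c\la^4}.
\end{equation}
For $t\leq t_1$ we set
\[
\theta=\min\big(1,(2-\la^{-2}\varphi)_+\big),\qquad Y_t=\Phi_t(Y_\init),\qquad\tY_t=\theta Y_t,
\]
with $\tY_t=0$ where $\theta=0$. By Proposition \ref{prop stab}, the flow is smooth near the compact support of $\theta$. Since $\theta$ is invariant under translations, $\tY_t$ is admissible, and it depends continuously on $t$ in every $\DD^p$. Moreover $\|D\tY_t\|\lesssim\la+L^d\one_{\varphi\geq\la^2}$. Using \eqref{conc} and $L\leq e^\la$, we obtain
\begin{equation}\label{Lip}
\|\tY_t\|\leq3L^d,\qquad\|D\tY_t\|_{L^{2\la}}\lesssim\la.
\end{equation}
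We decompose
\begin{equation}\label{ZR}
\tY_t=Z_t+\cR_t,\qquad Z_t=Y_\init+\int_0^t\bC_\tau(\tY_\tau,\tY_\tau,\tY_\tau)\d\tau.
\end{equation}
By \eqref{NFY}, $\cR_t=\e\big[\bB_\tau(\tY_\tau,\tY_\tau)\big]_{\tau=0}^{\tau=t}+\cR'_t$, where
\[
\cR_t'=(\theta-1)Y_\init+\e(\theta-\theta^2)\big[\bB_\tau(Y_\tau,Y_\tau)\big]_{\tau=0}^{\tau=t}+(\theta-\theta^3)\int_0^t\bC_\tau(Y_\tau,Y_\tau,Y_\tau)\d\tau.
\]
This vector vanishes on $\{\varphi<\la^2\}$. By Proposition \ref{prop stab} and Lemma \ref{lem op}, we have $\|\cR'_t\|+\|D\cR'_t\|\lesssim L^{C(d)}(1+\|Y_\init\|)$. Thus \eqref{conc}, \eqref{one mode} and H\"older's inequality give
\begin{equation}\label{Rprime}
\|\cR_t'\|_{\DD^8}\lesssim\eta.
\end{equation}

\subsection{Dynamics of the Fourier modes}\label{sec comp}

We measure the distance to the effective dynamics by
\[
\fd(t)=\sup_{k\neq0}\|\tY_t(k)-Y_t^\app(k)\|_{L^2}+L^{-\frac d2}\|\tY_t(0)\|_{L^2}.
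\]

\begin{lemma}\label{lem comp}
Assume \eqref{H}. Then, on $[0,t_1]$, we have $\fd(t)\preceq\eta$ and
\begin{gather}
\|\tY_t\|_{\DD^{2\la}}\lesssim\la,\qquad L^{-d}\sum_\ell e^{-|\ell|}\|\tY_t(\ell)\|_{L^2}^2\lesssim1,\label{apriori1}\\
\|Z_t\|_{\DD^8}+\|\dot Z_t\|_{\DD^8}\preceq1,\qquad\|\cR_t\|_{\DD^8}\preceq\eta.\label{apriori2}
\end{gather}
\end{lemma}

\begin{proof}
The function $\fd$ is continuous, and $\fd(0)\lesssim\eta$ by \eqref{conc}. By a continuity argument, it suffices to prove the lemma on an interval $[0,t_2]$ on which $\fd\leq1$. There, \eqref{apriori1} follows from \eqref{Lip} and the definition of $\fd$. Then \eqref{apriori2} follows from Corollary \ref{cor alg} and \eqref{Rprime}. Set $\bar Y_t=\E\tY_t$. By \eqref{c diag}, \eqref{mean op} and \eqref{apriori1},
\begin{equation}\label{A bounds}
\|\cA_t[\tY_t]\|+\|\cA_t[\tY_t^\circ]\|+\|\cA_t[\bar Y_t]\|\lesssim1,\qquad\|\cA_t[\tY_t]-\cA_t[Y_t^\app]\|\lesssim\fd(t)+L^{-d}.
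\end{equation}
Let $\DD^8_0$ be the subspace of centred vectors of $\DD^8$.

\medskip\noindent\emph{The mean.} Taking the expectation in \eqref{ZR} and expanding $\tY=\tY^\circ+\bar Y$, we get
\[
\bar Y_t=\E\cR_t+\int_0^t\E\bC_\tau(\tY^\circ_\tau,\tY^\circ_\tau,\tY^\circ_\tau)\d\tau+\int_0^t\Big(\cA_\tau[\tY^\circ_\tau]+\tfrac13\cA_\tau[\bar Y_\tau]\Big)\bar Y_\tau\,\d\tau.
\]
We estimate the first integral by Lemma \ref{lem av}, with $E=E_0=\DD_0^8$, $\Theta_\tau=L^{-d/2}\E\bC_\tau$, $w=\tY^\circ$ and $z=Z^\circ$. By Lemmas \ref{lem wick} and \ref{lem cI}, we have $\|\Theta_\tau\|\preceq1$ and $\|\int_I\Theta_\tau\d\tau\|\preceq\eta$. With \eqref{apriori2}, this integral is $\preceq L^{d/2}\eta$, and so is $\E\cR_t$. By \eqref{A bounds}, Gronwall's lemma costs only a factor $e^{CT}\leq\la$. Hence
\begin{equation}\label{mean small}
L^{-\frac d2}\|\bar Y_t\|\preceq\eta,\qquad L^{-\frac d2}\|\tY_t(0)\|_{L^2}\preceq\eta,
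\end{equation}
where we used \eqref{one mode} for the second bound.

\medskip\noindent\emph{The non-zero modes.} Let $k\neq0$. By the definition of $\cW$,
\[
\tY_t=Y_\init+\cR_t+\int_0^t\cW_{\fc_\tau}(\tY_\tau,\tY_\tau,\tY_\tau)\d\tau+\int_0^t\cA_\tau[\tY_\tau]\tY_\tau\,\d\tau.
\]
We have $\|\cR_t(k)\|_{L^2}\preceq\eta$ by \eqref{one mode}. We apply Lemma \ref{lem av} with $E=\DD^8$, $E_0=\DD^8_0$, $F=L^2$, $\Theta_\tau=\cW_{\fc_\tau}(\cdot,\cdot,\cdot)(k)$, $w=\tY$ and $z=Z^\circ$. The difference $w-z=\cR^\circ+\bar Y$ is $\preceq\eta$ in $\DD^8$, by \eqref{apriori2} and \eqref{mean small}. Lemmas \ref{lem wick} and \ref{lem cI} then show that the first integral, evaluated at $k$, is $\preceq\eta$ in $L^2$. We subtract the equation of Lemma \ref{lem app}, and use \eqref{A bounds} and \eqref{mean small}. This gives
\[
\fd(t)\lesssim\la^{c}\eta+\int_0^t\fd(\tau)\d\tau
\]
for some $c=c(d)$. Gronwall's lemma yields $\fd\preceq\eta$.
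\end{proof}

The boundary term of the normal form must be controlled uniformly in time.

\begin{lemma}\label{lem sup}
Assume \eqref{H}, and let $b$ be as in Lemma \ref{lem op}. Then
\[
\Big\|\sup_{t\leq t_1}\e\|\Op(b_t)(\tY_t,\cdot)\|\Big\|_{L^\la}\preceq\eta\,[b].
\]
\end{lemma}

\begin{proof}
If $\e\leq L^{-2d}$, this follows from $\|\Op(b_t)\|\lesssim[b]$ and $\|\tY_t\|\leq3L^d$. Otherwise, \eqref{ODE} shows that $t\mapsto\Op(b_t)(\tY_t,\cdot)$ is Lipschitz with constant $L^{C(d)}[b]$. Up to an error $[b]$, the supremum of its norm is therefore a maximum over a deterministic set of $L^{C'(d)}$ times. The $L^\la$ norm of this maximum is at most $L^{C'(d)/\la}\lesssim1$ times the largest of the individual $L^\la$ norms. These are $\preceq[b]$, by \eqref{op1} and \eqref{apriori1}.
\end{proof}

\subsection{Proof of Proposition \ref{prop boot}}\label{sec proof boot}

We first show that \eqref{H} implies
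\begin{equation}\label{improved}
\PP(Y_\init\in\cG_1(t_1))\geq\tfrac12.
\end{equation}
By \eqref{conc}, $Y=\tY$ outside an event of probability at most $\frac1{10}$. We check that each of the four conditions of Definition \ref{def good}, with $j=1$, requires us to remove a further event of probability at most $\frac1{10}$.

\paragraph{Condition \eqref{good1}.} Let $\phi=\phi_{t,\alpha}$ be one of the sequences defining $\fe_t(\tY_t)$, and let $\phi^\dagger(k)=\overline{\phi(-k)}$. Both are components of admissible vectors whose $\DD^4$ norms are $\lesssim\la$. A direct computation gives
\[
E_J(\phi)E_J(\phi)^*=L^{-d}\|\phi\one_J\|^2\,\mathrm{Id}+\Op(a)(\phi,\phi^\dagger,\cdot),
\]
where $a$ is the indicator function of the set $\{k_1\in J,\ -k_2\in J,\ |k_3|\leq\ga,\ |k|\leq\ga,\ k_1+k_2\neq0\}$. Only the cubes meeting $\{|k|\leq2N\}$ matter, and their number is $\preceq h^{-d}$. For these cubes $[a]\preceq\ga^{d/2}$, because $|k_1+k_2|\leq2\ga$ on the support of $a$. The last operator is centred, by \eqref{mean op}. Hence \eqref{op3} gives
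\[
0\leq\E\,\fe_t(\tY_t)^2-L^{-d}\E\|\tY_t\|^2\preceq h^{-d}\ga^{\frac d2}=\eta^{\frac d8}.
\]
By Lemma \ref{lem comp}, $L^{-d}\E\|\tY_t-Y_t^\app\|^2\preceq\eta^2$. Therefore $\E\,\fe_t(\tY_t)^2\leq2\mathcal M+1$. We conclude by Markov's inequality and the definition of $\Gamma$.

\paragraph{Condition \eqref{good2}.} Since $\fc^\sharp$ vanishes on $\{k_1+k_2=0\}$, we have $\E\bC_t^\sharp(Y_1,Y_2,\cdot)=0$ for all admissible $Y_1,Y_2$. By \eqref{op2}, \eqref{op3} and \eqref{apriori1},
\begin{equation}\label{dot T}
\|\bC^\sharp_t(\tY_t,\tY_t,\cdot)\|_{L^2}+\|\bC^\sharp_t(\tY_t,\cdot,\cdot)\|_{L^2}\preceq1.
\end{equation}
Thus \eqref{good2} fails for $\tY$ with probability $\preceq\de$.

\paragraph{Condition \eqref{good3}.} Let $\mathcal I(t)$ be either of the two integrals in \eqref{good3}, with $\tY$ in place of $Y$. We apply Lemma \ref{lem av} with $E=E_0=\DD^8$, $F=L^2$, $w=\tY$ and $z=Z$. By \eqref{op2}, \eqref{op3}, Lemma \ref{lem sharp} and \eqref{apriori2}, we obtain $\|\mathcal I(t)\|_{L^2}\preceq\de^{16}+\eta$. Together with \eqref{dot T}, this gives
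\[
\E\sup_{t\leq t_1}\|\mathcal I(t)\|^2\leq2\int_0^{t_1}\|\mathcal I(t)\|_{L^2}\|\dot{\mathcal I}(t)\|_{L^2}\d t\preceq\de^{16}.
\]
The third term of \eqref{good3} is handled by Lemma \ref{lem sup}. By Markov's inequality, \eqref{good3} fails for $\tY$ with probability $\preceq\de^4$.

\paragraph{Condition \eqref{good4}.} Where $Y=\tY$ and \eqref{good3} holds, \eqref{NFY} implies
\[
\sup_{t\leq t_1}\|Y_t\|\leq2\|Y_\init\|+2\int_0^{t_1}\|\dot Z_t\|\d t.
\]
By \eqref{apriori2} and \eqref{one mode}, the expectation of the right side is $\preceq L^{d/2}$. It exceeds $L^d$ with probability $\preceq\eta$. This completes the proof of \eqref{improved}.

\paragraph{Conclusion.} For $t_1=0$, the only conditions are $\e\|\bB_0(Y_\init,\cdot)\|\leq2\de^6$ and $\|Y_\init\|\leq2L^d$. So \eqref{H} holds at $t_1=0$, by \eqref{op1}, \eqref{one mode} and Markov's inequality.

Next, there is $\tau_0>0$, depending on $L,\e,\la$ but not on $t_1$, such that
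\[
\cG_1(t_1)\subset\cG_2\big(\min(t_1+\tau_0,T)\big).
\]
Indeed, the vector field of \eqref{ODE} is bounded on $\{\|Y\|\leq2L^d\}$. As long as the solution stays in this ball, all the quantities of Definition \ref{def good} are uniformly Lipschitz in time. By \eqref{improved}, \eqref{H} therefore propagates from $t_1$ to $\min(t_1+\tau_0,T)$. We reach $t_1=T$ after finitely many steps.\qed

\section{Exact solution and final comparison}\label{sec exact}

In this section we complete the proof of Theorem \ref{main}. By Proposition \ref{prop boot}, we may use the results of Section \ref{sec boot} with $t_1=T$.

\subsection{Exact solution}

Let $\bB^\infty_t=\Op(\fb^\infty_t)$ and $\bC_t^\infty=\Op(\fc^\infty_t)$, where $\fb^\infty,\fc^\infty$ are the symbols of Lemma \ref{lem NF} without cutoff. Set $x^N_t(k)=e^{-|k|}\tY_t(k)$, so that $\|x_t^N\|_{H^s}\lesssim L^d$.

\begin{lemma}\label{lem event}
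There is an event $\cE$, of probability at least $1-e^{-\la}$, on which $\theta=1$ and
\begin{equation}\label{event}
\sup_{t\leq T}\e\|\bB_t^\infty(x_t^N,\cdot)\|_{H^s\to H^s}\leq\tfrac18,\qquad\int_0^T\|\bC_t^\infty(x_t^N,x_t^N,\cdot)\|_{H^s\to H^s}\d t\lesssim\la^4.
\end{equation}
\end{lemma}

\begin{proof}
The two norms are the $\ell^2$ operator norms of $\Op(b_t)(\tY_t,\cdot)$ and $\Op(a_t)(\tY_t,\tY_t,\cdot)$, where
\[
b=\frac{\an k^s}{\an{k_2}^s}e^{-|k_1|}\fb^\infty\one_{|k_1|\leq2N},\qquad a=\frac{\an k^s}{\an{k_3}^s}e^{-|k_1|-|k_2|}\fc^\infty\one_{|k_1|,|k_2|\leq2N}.
\]
By \eqref{decay}, $|b|\lesssim e^{-|k_1|/2}\an{k_2}^{-1}$ and $|a|\lesssim e^{-(|k_1|+|k_2|)/2}\an{k_3}^{-1}$. By Young's inequality and $\|\tY_t\|\leq3L^d$, the parts where the last frequency exceeds $L^{3d}$ have norm $\lesssim L^{-d}$.

Let $b',a'$ be the remaining parts. They are covered by Lemma \ref{lem op}, and $[b']+[a']\lesssim1$. By Lemma \ref{lem sup}, the $L^\la$ norm of $\sup_t\e\|\Op(b'_t)(\tY_t,\cdot)\|$ is $\preceq\eta$. By \eqref{op3}, \eqref{mean op} and \eqref{apriori1}, the $L^\la$ norm of $\int_0^T\|\Op(a'_t)(\tY_t,\tY_t,\cdot)\|\d t$ is $\lesssim T\la^3\leq\la^4$. A random variable exceeds $e^2$ times its $L^\la$ norm with probability at most $e^{-2\la}$. We remove these two events and $\{\varphi\geq\la^2\}$, and conclude with \eqref{conc}.
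\end{proof}

We now work on $\cE$. There $x^N$ solves \eqref{eq chi}, with the same datum as the maximal $H^s$ solution $x$ of the equation without cutoff. By \eqref{NF},
\[
x_t^N=x_0+\e\big[\bB_\tau^\infty(x^N_\tau,x^N_\tau)\big]_{\tau=0}^{\tau=t}+\int_0^t\bC^\infty_\tau(x^N_\tau,x^N_\tau,x^N_\tau)\d\tau+\mathfrak S_t,
\]
where $\mathfrak S$ collects the terms with symbols $\fb^\chi-\fb^\infty$ and $\fc^\chi-\fc^\infty$. These symbols are bounded and supported in $\{\sum_i|k_i|\geq N\}$. On this set $e^{-\sum|k_i|}\leq e^{-N/2}e^{-\sum|k_i|/2}$, so \eqref{algebra} gives
\[
\|\mathfrak S_t\|_{H^s}\lesssim\la L^{3d}e^{-N/2}.
\]
The remainder $v=x-x^N$ vanishes at $t=0$ and satisfies
\[
v_t=\e\bB_t^\infty(2x_t^N+v_t,v_t)+\int_0^t\Big(3\bC_\tau^\infty(x^N_\tau,x^N_\tau,v_\tau)+\bC_\tau^\infty(3x^N_\tau+v_\tau,v_\tau,v_\tau)\Big)\d\tau-\mathfrak S_t.
\]
As long as $x$ exists, $t\leq T$ and $\|v\|_{H^s}\leq L^{-2d}$, we deduce from \eqref{algebra} and \eqref{event} that
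\[
\tfrac12\|v_t\|_{H^s}\leq\int_0^t\big(3\|\bC_\tau^\infty(x^N_\tau,x^N_\tau,\cdot)\|_{H^s\to H^s}+1\big)\|v_\tau\|_{H^s}\d\tau+C\la L^{3d}e^{-N/2}.
\]
Since $N=\la^5$ and $L\leq e^\la$, Gronwall's lemma gives
\begin{equation}\label{v small}
\|v_t\|_{H^s}\leq C\la L^{3d}e^{C\la^4-\la^5/2}\leq L^{-3d}.
\end{equation}
By continuity, $x$ exists on $[0,T]$ and \eqref{v small} holds there. This proves part (i) of Theorem \ref{main}.

\subsection{Final comparison}

On $\cE$ we have
\[
\widehat X(\e^{-2}t,k)-S(t,k)\mu_k=e^{-|k|}\big(\tY_t-Y_t^\app\big)^+(k)+v_t^+(k).
\]
By Lemma \ref{lem comp} and \eqref{v small}, the left sides of \eqref{main 1} and \eqref{main 3} are $\preceq\eta^2$. Next, the covariance of $S(t,k)\mu_k$ is $\rho(t,k)$. By Lemma \ref{lem eff} and \eqref{one mode},
\[
\E\big(\one_{\cE^c}|S(t,k)\mu_k|^2\big)\lesssim\la^2\,\PP(\cE^c)^{\frac12}\leq\la^2L^{-\frac12}.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{main 2} is therefore $\preceq\eta$.

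Assume finally that $Q(\xi,-\xi)=0$ for all $\xi$. Then $\widehat X(t,0)=\mu_0$ for all $t$. Moreover $\cV[\rho](0)=0$ by \eqref{def q}, so $S(t,0)=\mathrm{Id}$. Thus \eqref{main 1} is trivial at $k=0$, and \eqref{main 2} follows as above. Choosing $c_0$ and $C_0$ large enough completes the proof of Theorem \ref{main}.\qed

\appendix

\section{Proof of Proposition \ref{prop sharp}}\label{app}

\noindent\textbf{Blow-up and decay.} Let $\mathbf e$ be the first basis vector of $\R^d$ and $f(\xi)=1-e^{i\xi\cdot\mathbf e}$. We take $Q^0=Q^1=f(\xi_1+\xi_2)$, which satisfies the assumptions of \cite{dSST25}. We take all four entries of $M$ equal to a non-zero Lipschitz function $M_0\geq0$, supported in a small ball $B$ centred at $\xi_0=\mp\frac\pi2\mathbf e$. By \eqref{V toy} and uniqueness, all the entries of $\rho$ are equal to one function $\varrho\geq0$. It is supported in $B$ and solves
\[
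\dr_t\varrho(\xi)=\varrho(\xi)\int\mathcal K(\xi,\zeta)\varrho(\zeta)\d\zeta,\qquad\mathcal K(\xi,\zeta)=4\,\mathrm{Im}\big(q_+^0(\xi,\zeta,-\zeta)+q_-^0(\xi,-\zeta,\zeta)\big).
\]
We have $f(0)=0$, $f(\xi_0)=1\pm i$, $f(2\xi_0)=2$ and $D_-(\xi_0,-\xi_0)=3m$. Hence
\[
\mathcal K(\xi_0,\xi_0)=\pm\frac2{3m(2\pi)^d\an{\xi_0}^3}.
\]
If $B$ is small, $\pm\mathcal K$ lies between two positive constants on $B\times B$. Then $\pm\frac{\d}{\d t}\int\varrho$ is comparable to $(\int\varrho)^2$. With the upper sign this forces $T^*<\infty$, and the increasing function $\int\varrho$ tends to infinity by Lemma \ref{lem eff}. With the lower sign $\varrho$ is non-increasing. It is then global and bounded, and $\int\varrho$ is comparable to $(1+t)^{-1}$.

\medskip
\noindent\textbf{Very large boxes.} We use the test function method of \cite{MP01}. Let $\psi=\psi_0^4$, where $\psi_0$ is smooth, real, even in $t$, supported in $\{|t|<1,\ |x|<1\}$, and $\psi_0(0,0)\neq0$. Then $|(\dr_t^2-\Delta+m)\psi|\lesssim\psi^{1/2}$. Suppose that $u$ exists on $[0,1]$. Testing \eqref{KG} against $\psi_y=\psi(t,x-y)$ gives, for every $y$,
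\begin{equation}\label{test}
W(y):=\int\dr_tu(0,x)\psi(0,x-y)\d x=\int_0^1\!\!\int\big(u\,(\dr_t^2-\Delta+m)\psi_y-\e u^2\psi_y\big)\d x\,\d t\leq\frac C\e.
\end{equation}
The field $W$ depends only on the data. It is a centred stationary Gaussian field with covariance $K(y)=L^{-d}\sum_kF(k)e^{ik\cdot y}$. Here $F(\xi)$ is a positive multiple of $(M(\xi)+M(-\xi))|\int\psi(0,x)e^{-i\xi\cdot x}\d x|^2$. It is Lipschitz and compactly supported. It is not identically zero, because the second factor is analytic and positive at $\xi=0$.

Thus $K(0)$ converges to $\int F>0$ as $L\to\infty$. A summation by parts gives $|K(r\mathbf e)|\lesssim r^{-1}$ for $0<r\leq L$. So there are $\gtrsim L$ points $y_j$ such that $\E|W(y_j)-W(y_{j'})|^2\gtrsim1$ for $j\neq j'$. Sudakov's inequality \cite[Theorem 3.18]{LT91} states that $J$ centred jointly Gaussian variables, at mutual $L^2$ distances at least $a$, have expected maximum at least $ca\sqrt{\ln J}$. Hence $\E\max_jW(y_j)\gtrsim\sqrt{\ln L}$, while the variance of this maximum is $\lesssim1$ by (G1). If $C_1$ is large, \eqref{test} therefore fails with probability tending to $1$.\qed

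\end{document}
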